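\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\newcommand{\covN}{\operatorname{cov}(\operatorname{Null})}
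\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\id}{id}

\title{Probably isomorphic factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of Ozawa by constructing, in ZFC, nonisomorphic hyperfinite II$_1$ factors $M$ and $N$ with $L^\infty[0,1]\vt M\cong L^\infty[0,1]\vt N$. The least density character at which this cancellation fails for factors is exactly the number of null sets needed to cover the real line. We also extend the theorem of Farah and Vaccaro, which equates isomorphism of $L^1$-structures with isomorphism after forcing with a measure algebra, to extremal models of arbitrary affine theories and to all indecomposable metric structures.
\end{abstract}

\maketitle

\section{Introduction}

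Farah and Vaccaro \cite{FV} call two metric structures \emph{probably isomorphic} if their completions become isomorphic when a random real is added to the universe. The notion belongs to the study of forced isomorphisms (\cite{BLS}, \cite{LS}, \cite{Sh}), and the main theorem of \cite{FV} gives it an analytic meaning. For extremal models $M$ and $N$ of a non-degenerate simplicial affine theory, $L^1(\Omega,M)\cong L^1(\Omega,N)$ holds exactly when the measure algebra of $\Omega$ forces the completions of $M$ and $N$ to be isomorphic.

Our first result removes the assumptions on the theory. It also covers \emph{indecomposable} structures, those which are not nontrivial $\ell^1$-products (Definition~\ref{D.split}). These include all discrete structures and the unit balls of all Banach spaces and $\mathrm C^*$-algebras.

\begin{thm}\label{T.main}
Let $(\Omega,\mu)$ be a probability space with measure algebra $\bbA$, and let $M$ and $N$ be single-sorted metric structures in the same language. Suppose that each of them is either indecomposable or an extremal model of some affine theory. Then $L^1(\Omega,M)\cong L^1(\Omega,N)$ if and only if $\bbA$ forces that the completions of $M$ and $N$ are isomorphic.
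\end{thm}

The proof in \cite{FV} rests on the uniqueness of extremal decompositions, due to Ben Yaacov, Ibarluc\'ia and Tsankov (\cite[Theorem~12.16]{BIT}). That uniqueness fails in our setting, and Theorem~\ref{T.main} itself fails if its hypothesis is imposed on only one of the two structures (Example~\ref{Ex.limits}).

For II$_1$ factors, the remaining problem is whether probable isomorphism is any weaker than isomorphism. This is the II$_1$ case of a question asked by N.~Ozawa in 2017 (\cite{Oz}): if $M$ and $N$ are factors and $L^\infty[0,1]\vt M\cong L^\infty[0,1]\vt N$, is $M\cong N$? Disintegration gives a positive answer for separable preduals. By \cite[Corollary~4.5]{FV} the answer is also positive for II$_1$ factors of density character less than $\covN$, the least number of null sets that cover $[0,1]$ (see \cite[\S4]{FV} for a reference to earlier partial answers by Gao). We show that the answer is negative in general, and that this bound is the exact threshold.

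\begin{thm}\label{T.Ozawa}
The following are equivalent for an infinite cardinal $\kappa$.
\begin{enumerate}
\item\label{O1} $\kappa\geq\covN$.
\item\label{O2} There are nonisomorphic factors $M$ and $N$, of any type and of density character at most $\kappa$, such that $L^\infty[0,1]\vt M\cong L^\infty[0,1]\vt N$.
\item\label{O3} There are $2^\kappa$ pairwise nonisomorphic hyperfinite II$_1$ factors $M_\eta$ of density character $\kappa$ such that all the algebras $L^\infty[0,1]\vt M_\eta$ are isomorphic.
\end{enumerate}
The factors in \eqref{O3} can be taken to be the group factors of pairwise probably isomorphic, locally finite, ICC groups.
\end{thm}

The number $2^\kappa$ is the largest possible. The last sentence answers \cite[Question~6.3]{FV}, which asks for nonisomorphic, probably isomorphic ICC groups.

\begin{coro}\label{C.types}
Ozawa's question has a negative answer in each of the types II$_1$, II$_\infty$ and III$_\lambda$, for $0\leq\lambda\leq1$. Its restriction to factors of density character $\aleph_1$ is independent of ZFC.
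\end{coro}

The counterexamples have two ingredients. One is a family of nonisomorphic, probably isomorphic discrete structures of cardinality $\covN$ (Proposition~\ref{P.twins}). The example of Laskowski and Shelah used in \cite{FV}, the orders $\mathbb R$ and $\mathbb R\setminus\{0\}$ (\cite[Example~5.1]{LS}), has cardinality $2^{\aleph_0}$, which is consistently larger. The other ingredient is a hyperfinite factor that remembers a given structure.

\begin{thm}\label{T.coding}
To every discrete structure $X$ in a countable relational language one can associate a locally finite ICC group $\Gamma(X)$ of cardinality $\max(|X|,\aleph_1)$ so that the following hold for all $X$ and $Y$ in the same language.
\begin{enumerate}
\item\label{K1} If $X$ and $Y$ are isomorphic, or probably isomorphic, then so are $\Gamma(X)$ and $\Gamma(Y)$.
\item\label{K2} If $L(\Gamma(X))\vt F\cong L(\Gamma(Y))\vt\tilde F$ for some factors $F$ and $\tilde F$ with separable preduals, then $X\cong Y$.
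\end{enumerate}
\end{thm}

Farah and Katsura \cite{FK} obtained $2^\kappa$ hyperfinite II$_1$ factors in every uncountable density character $\kappa$ from Shelah's non-structure theory. As explained in \cite[\S6]{FV}, the invariants used there survive the addition of a random real, so they cannot separate probably isomorphic factors. We use the familiar method of comparing relative commutants along a filtration, and read off the structure from the normalizers of these commutants.

\subsection*{Summary of the paper}
Section~\ref{S.prelim} fixes notation and states the results that we quote. In Section~\ref{S.split} we attach a measure algebra to every metric structure, and in Section~\ref{S.main} we use it to prove Theorem~\ref{T.main}. Theorem~\ref{T.coding} is proved in Section~\ref{S.coding}, and Theorem~\ref{T.Ozawa} and Corollary~\ref{C.types} in Section~\ref{S.Ozawa}. These two sections do not depend on Sections~\ref{S.split} and~\ref{S.main}. Section~\ref{S.final} records what remains open.

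\section{Preliminaries}\label{S.prelim}

\subsection{Measure algebras}\label{S.ma}
We call a probability space \emph{homogeneous} if its measure algebra is isomorphic to that of $\{0,1\}^\lambda$ for an infinite $\lambda$. In this case $0$ and $1$ are the only elements fixed by all measure-preserving automorphisms of the measure algebra. By Maharam's theorem, for every probability space $\Omega$ the product $\{0,1\}^\lambda\times\Omega$ is homogeneous when $\lambda$ is large enough (\cite[\S\S331--334]{Fr}).

\subsection{Metric structures and affine logic}
We follow the conventions of \cite[\S2]{FV}. Structures are single-sorted, nonempty, bounded and complete. Predicates are $[0,1]$-valued and uniformly continuous, and the metric $d$ counts as a predicate. Constants count as function symbols.

The structure $L^1(\Omega,M)$ consists of the almost everywhere limits of \emph{simple sections} $\sum_{i<n}\one_{A_i}a_i$, where $(A_i)_{i<n}$ is a measurable partition and $a_i\in M$. Functions are computed pointwise and predicates are integrated. Simple sections are dense, and we identify $M$ with the set of constant sections.

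Affine formulas are built from atomic ones by affine combinations, $\sup$ and $\inf$. By the affine version of \L o\'s's theorem (\cite[Theorem~8.11]{BIT}), every such formula $\varphi$ satisfies
\begin{equation}\label{eq.Los}
\varphi^{L^1(\Omega,M)}(\bar x)=\int_\Omega\varphi^M(\bar x(\omega))\,d\mu(\omega).
\end{equation}
The type $\tp(\bar a)$ of a tuple is the functional $\varphi\mapsto\varphi(\bar a)$ on affine formulas. A model of an affine theory $T$ is \emph{extremal} if the type of each of its tuples is an extreme point of the convex set of types of $T$. We call $M$ extremal if it is an extremal model of some $T$.

\subsection{Forcing with measure algebras}
Let $\bbA$ be the measure algebra of $(\Omega,\mu)$, and let $M^*$ be a name for the completion of $M$ in the extension. The next two results hold for arbitrary metric structures.

\begin{lemma}[{\cite[Lemma~3.1]{FV}}]\label{L.names}
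Each $x\in L^1(\Omega,M)$ determines a name $x(\dot r)$ for an element of $M^*$, and a constant section names its value. For every formula $\varphi$, every nonzero $A\in\bbA$ and every rational $t>0$, the condition $A$ forces $\varphi^{M^*}(\bar x(\dot r))\leq t$ if and only if $\varphi^M(\bar x(\omega))\leq t$ almost everywhere on $A$.
\end{lemma}

\begin{theorem}[{\cite[Theorem~4.1]{FV}}]\label{T.easy}
If $\Vdash_\bbA M^*\cong N^*$, then $L^1(\Omega,M)\cong L^1(\Omega,N)$.
\end{theorem}

\subsection{Groups and von Neumann algebras}\label{S.vNa}
We write $A^{(I)}$ for the group of finitely supported functions from a set $I$ into a group $A$. The von Neumann algebra $L(\Gamma)$ of a discrete group $\Gamma$ has canonical unitaries $u_g$ and trace $\tau$. It is a II$_1$ factor if $\Gamma$ is nontrivial and ICC, meaning that all nontrivial conjugacy classes are infinite. If $\Gamma$ is locally finite, then $L(\Gamma)$ is \emph{hyperfinite}: it is generated by a directed family of finite-dimensional subalgebras. The \emph{density character} of a von Neumann algebra is that of its predual. For $L(\Gamma)$ with $\Gamma$ infinite it equals $|\Gamma|$.

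We use three classical facts.
\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} If $P\subseteq M$ and $F$ is a factor, then $(P\vt F)'\cap(M\vt F)=(P'\cap M)\otimes1$ (\cite[\S IV.5]{Ta}).
\item\label{V2} The predual of $L^\infty(\Omega)\vt M$ is the Bochner space $L^1(\Omega,M_*)$, whether or not $M_*$ is separable (\cite[\S IV.7]{Ta}).
\item\label{V3} A unital surjective linear isometry between $\mathrm C^*$-algebras preserves adjoints and squares (\cite{Ka}).
\end{enumerate}

\section{Splittings of metric structures}\label{S.split}

The operations studied here are metric versions of the decomposition functions of universal algebra (\cite{CJT}). The metric part of Lemma~\ref{L.refine} follows known refinement arguments for $\ell^1$-products; compare \cite{Tar} and, for Banach spaces, \cite{Cu}.

\begin{definition}\label{D.split}
A \emph{decomposition} of a metric structure $X$ is an identification of its domain with a finite product $\prod_{i<n}X_i$ under which every function symbol acts coordinatewise and every predicate has the form $R(\bar x)=\sum_{i<n}R_i(\bar x_i)$ for some real-valued functions $R_i$.

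For $E\subseteq n$, let $e_E(x,y)$ be the point that agrees with $x$ on $E$ and with $y$ elsewhere. A map $X^2\to X$ of this form is a \emph{splitting}, and $Z(X)$ is the set of all splittings. We call $X$ \emph{indecomposable} if its only splittings are $1(x,y)=x$ and $0(x,y)=y$.
\end{definition}

After adding constants, we may assume that the summands $d_i$ of $d$ vanish on the diagonal, so that they are metrics. Say that $z$ is \emph{between} $u$ and $v$ if $d(u,z)+d(z,v)=d(u,v)$. In a decomposition $X_0\times X_1$, every point between two points of a fibre $X_0\times\{y_1\}$ lies in that fibre. Moreover, $(x_0,y_1)$ is the unique point of this fibre nearest to $x$.

\begin{example}
Discrete structures are indecomposable, since a nontrivial product has at least two nonzero distances. So is any structure whose domain is the unit ball of a Banach space, with a multiple of the norm metric. Suppose that the ball is a nontrivial product $X_0\times X_1$, and write $0=(o_0,o_1)$. Take a nonzero point of $X_0\times\{o_1\}$ and write it as $tu$, with $\|u\|=1$ and $0<t\leq1$. Since $u$ is at maximal distance from $0$, the point $q=(o_0,u_1)$ is nonzero. It is between $0$ and $u$, so $tq$ is between $0$ and $tu$. But $tq$ is also between $0$ and $q$. It thus lies in both fibres through $0$, and $tq=0$, a contradiction.
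\end{example}

\begin{lemma}\label{L.identities}
A map $e\colon X^2\to X$ is a splitting if and only if it satisfies the following identities for all function symbols $F$ and predicates $R$, where $e$ acts on tuples entrywise.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} $e(x,x)=x$ and $e(e(x,y),e(z,w))=e(x,w)$.
\item\label{S2} $F(e(\bar x,\bar y))=e(F(\bar x),F(\bar y))$.
\item\label{S3} $R(e(\bar x,\bar y))+R(e(\bar y,\bar x))=R(\bar x)+R(\bar y)$.
\end{enumerate}
In this case \ref{S3} holds for every affine formula in place of $R$.
\end{lemma}

\begin{proof}
Splittings clearly satisfy the identities. Conversely, fix $o\in X$. By \ref{S1}, the map $x\mapsto(e(x,o),e(o,x))$ is a bijection from $X$ onto $e(X,o)\times e(o,X)$, with inverse $e$, and in these coordinates $e(x,y)=(x_0,y_1)$. Then \ref{S2} says that $F$ acts coordinatewise, and \ref{S3} with $\bar y=(o,\dots,o)$ writes $R$ as a sum.

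Give $\{0,1\}$ the uniform measure. The identities show that $(x,y)\mapsto(e(x,y),e(y,x))$ is an involutive automorphism of $L^1(\{0,1\},X)$. The last assertion follows by \eqref{eq.Los}.
\end{proof}

\begin{lemma}\label{L.refine}
Every splitting acts coordinatewise on every decomposition of $X$. Any finitely many splittings arise from a single decomposition.
\end{lemma}

\begin{proof}
For the first assertion we may group the factors and consider a decomposition $X=X_0\times X_1$. Let $e$ be a splitting, fix $y$, and put $K=e(X,y)$. This is a fibre of the decomposition defining $e$. If $u,v\in K$, then $(u_0,v_1)$ is between $u$ and $v$, so it is in $K$. Hence $K=K_0\times K_1$ for some $K_i\subseteq X_i$. Since $e(x,y)$ is the unique point of $K$ nearest to $x$, its $i$-th coordinate is the unique point of $K_i$ nearest to $x_i$. Thus $e(x,y)_i$ does not depend on $x_{1-i}$. By symmetry it does not depend on $y_{1-i}$.

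For the second assertion, by induction it suffices to refine a given decomposition $\prod_iX_i$ so that it also gives rise to $e$. The operation induced by $e$ on $X_i$ satisfies \ref{S1}. Therefore $X_i=X_{i0}\times X_{i1}$, where $e$ takes the $(i,0)$-coordinates from its first argument and the $(i,1)$-coordinates from its second. Grouping the $X_{ik}$ by rows gives a decomposition, and so does grouping them by columns.

The $(i,k)$-coordinate of $F(\bar x)$ is therefore independent of the coordinates outside row $i$, and of those outside column $k$. So $F$ acts coordinatewise. For the same reason, the change in $R(\bar x)$ caused by altering the $(i,k)$-coordinates of $\bar x$ depends only on their old and new values. Altering the coordinates one position at a time, starting from a fixed tuple, writes $R$ as a sum of the required form.
\end{proof}

For $e,f\in Z(X)$, a predicate $R$ and a tuple $\bar x$, define
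\begin{align*}
e^c(x,y)&\coloneqq e(y,x), & (e\wedge f)(x,y)&\coloneqq e(f(x,y),y),\\
\nu(e)&\coloneqq\sup_{x,y}d(e(x,y),y), & \nu_{R,\bar x}(e)&\coloneqq R(\bar x)-\inf_{\bar y}R(e(\bar y,\bar x)).
\end{align*}

\begin{proposition}\label{P.Z}
Suppose that $X$ has more than one point. Then $(Z(X),\nu)$ is a measure algebra of total mass $\diam X$, and
\begin{equation}\label{eq.uniform}
\nu(e\mathbin{\triangle}f)=\sup_{x,y}d(e(x,y),f(x,y)).
\end{equation}
Each $\nu_{R,\bar x}$ is a finite measure, absolutely continuous with respect to $\nu$.
\end{proposition}

\begin{proof}
In any decomposition we have $e_E^c=e_{n\setminus E}$, $e_E\wedge e_{E'}=e_{E\cap E'}$, and
\begin{equation}\label{eq.sums}
\nu(e_E)=\sum_{i\in E}\diam X_i,\qquad
\nu_{R,\bar x}(e_E)=\sum_{i\in E}\bigl(R_i(\bar x_i)-\inf R_i\bigr).
\end{equation}
By Lemma~\ref{L.refine}, $Z(X)$ is therefore a Boolean algebra, $\nu$ and $\nu_{R,\bar x}$ are finitely additive, $\nu$ is strictly positive, and \eqref{eq.uniform} holds.

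Splittings are $1$-Lipschitz in each variable, so \ref{S1}--\ref{S3} pass to uniform limits. Hence $Z(X)$ is complete in the metric \eqref{eq.uniform}. An increasing sequence in $Z(X)$ is Cauchy and its limit is its supremum, so $Z(X)$ is $\sigma$-complete and $\nu$ is countably additive. Finally, $d(e(y,x),x)\leq\nu(e)$ and $R$ is uniformly continuous, so $\nu_{R,\bar x}(e)\to0$ as $\nu(e)\to0$.
\end{proof}

Let $\rho(x,y)\in L^1(Z(X),\nu)$ be the Radon--Nikodym derivative of $\nu_{d,(x,y)}$. By \eqref{eq.sums}, $\rho$ is symmetric, satisfies the triangle inequality, and has the properties
\begin{equation}\label{eq.rho}
\begin{gathered}
0\leq\rho(x,y)\leq1,\qquad \int\rho(x,y)\,d\nu=d(x,y),\\
\rho(e(x,x'),e(y,y'))=\one_e\,\rho(x,y)+\one_{e^c}\,\rho(x',y').
\end{gathered}
\end{equation}
In particular $\|\rho(x,y)-\rho(x',y')\|_1\leq d(x,x')+d(y,y')$.

The group $\Aut(X)$ acts on $Z(X)$ by $(ge)(x,y)=g(e(g^{-1}x,g^{-1}y))$. This action preserves $\nu$, and $\nu_{R,g\bar x}(ge)=\nu_{R,\bar x}(e)$. We write $Z_0(X)$ for the subalgebra of splittings fixed by all automorphisms.

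\section{Probable isomorphisms without simpliciality}\label{S.main}

Let $X=L^1(\Omega,M)$ and let $\bbA$ be the measure algebra of $\Omega$. If $M$ has more than one point, we regard $\bbA$ as a subalgebra of $Z(X)$, by letting $A(x,y)$ agree with $x$ on $A$ and with $y$ elsewhere. An isomorphism need not respect this subalgebra, but it must respect $Z_0(X)$. We say that a splitting $e$ \emph{preserves} a set $Y\subseteq X$ if $e(Y\times Y)\subseteq Y$.

\begin{proposition}\label{P.key}
Suppose that $\Omega$ is homogeneous, and that $M$ has more than one point and is extremal or indecomposable. Let $X=L^1(\Omega,M)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{Pa} Every element of $Z_0(X)$ preserves $M$.
\item\label{Pb} For every predicate $R$ and every tuple $\bar a$ in $M$, the measure $\nu_{R,\bar a}$ is $\Aut(X)$-invariant.
\item\label{Pc} The closed subalgebra generated by $\bbA\cup Z_0(X)$ is $Z(X)$.
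\end{enumerate}
\end{proposition}

\begin{proof}
The group $H$ of measure-preserving automorphisms of $\bbA$ acts on simple sections, and hence on $X$ by automorphisms. If $x\in X$ is fixed by $H$, then $\omega\mapsto d(x(\omega),a)$ is essentially constant for every $a\in M$. These constants have infimum $0$, since $x$ is a limit of simple sections, and so $x\in M$. Thus $M$ is the set of fixed points of $H$, and every splitting fixed by $H$ preserves $M$. This proves \ref{Pa}.

For \ref{Pb}, suppose first that $M$ is indecomposable. A splitting fixed by $H$ restricts to a splitting of $M$, so it agrees with $0$ or with $1$ on $M$. By Lemma~\ref{L.refine} the same is true on simple sections, and therefore on $X$. So $H$ acts ergodically on $Z(X)$. The measure $\nu_{R,\bar a}$ is $H$-invariant, hence it is a multiple of $\nu$, and \ref{Pb} follows.

Suppose now that $M$ is an extremal model of $T$. By \eqref{eq.Los}, $X$ is a model of $T$ and $\bar a$ has the same type in $X$ as in $M$. Fix $g\in\Aut(X)$ and $e\in Z(X)$. Lemma~\ref{L.identities} gives
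\[
\tp(e(g\bar a,\bar a))+\tp(e(\bar a,g\bar a))=\tp(g\bar a)+\tp(\bar a)=2\tp(\bar a).
\]
As $\tp(\bar a)$ is extreme, $R(e(g\bar a,\bar a))=R(\bar a)$. By \eqref{eq.sums} this says that $\nu_{R,g\bar a}(e)=\nu_{R,\bar a}(e)$, that is, $\nu_{R,\bar a}(g^{-1}e)=\nu_{R,\bar a}(e)$.

For \ref{Pc}, let $Z_1$ be the closed subalgebra in question. By \ref{Pb}, $\rho(a,b)$ is $Z_0(X)$-measurable for $a,b\in M$. By \eqref{eq.rho}, $\rho(x,y)$ is $Z_1$-measurable for simple $x$ and $y$, and by continuity for all $x$ and $y$. Choose $x_n,y_n$ with $d(x_n,y_n)\to\diam X$. Then $\rho(x_n,y_n)\to1$ in $L^1$. For every $e\in Z(X)$ we obtain
\[
\rho(e(x_n,y_n),y_n)=\one_e\,\rho(x_n,y_n)\longrightarrow\one_e,
\]
and so $e\in Z_1$.
\end{proof}

Together with Theorem~\ref{T.easy}, the following implies Theorem~\ref{T.main}.

\begin{theorem}\label{T.converse}
Let $\Omega$ and $\Xi$ be probability spaces, with measure algebras $\bbA$ and $\bbB$. Suppose that each of $M$ and $N$ is extremal or indecomposable. If $\Phi\colon L^1(\Omega,M)\to L^1(\Xi,N)$ is an isomorphism, then $\bbB$ forces that the map $a\mapsto\Phi(a)(\dot r)$, for $a\in M$, extends to an isomorphism from $M^*$ onto $N^*$.
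\end{theorem}

\begin{proof}
If one of $M$ and $N$ is a single point then so is the other, and there is nothing to prove. Assume otherwise. Let $Y\subseteq L^1(\Xi,N)$ be the closure of the set of sections $\sum_{i<n}\one_{B_i}\Phi(a_i)$, where $(B_i)_{i<n}$ is a measurable partition of $\Xi$ and $a_i\in M$.

\begin{claim}
We have $Y=L^1(\Xi,N)$. For every predicate $R$ and every tuple $\bar a$ in $M$ we have $R^N(\Phi(\bar a)(\xi))=R^M(\bar a)$ for almost every $\xi$.
\end{claim}

\begin{proof}
We first reduce to the case of homogeneous spaces. By \S\ref{S.ma}, there is $\Omega'$ such that $\Omega'\times\Omega$ and $\Omega'\times\Xi$ are homogeneous. We have $L^1(\Omega'\times\Omega,M)=L^1(\Omega',L^1(\Omega,M))$, since simple sections over partitions into rectangles are dense in both, and likewise for $N$. Applying $\Phi$ pointwise thus gives an isomorphism $L^1(\Omega'\times\Omega,M)\to L^1(\Omega'\times\Xi,N)$.

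Suppose that the claim holds for this isomorphism. Its second assertion is the same as the one for $\Phi$. The set which plays the role of $Y$ is contained in $L^1(\Omega',Y)$, and a constant section lies in $L^1(\Omega',Y)$ only if its value lies in $Y$. So the first assertion also holds for $\Phi$.

We may therefore assume that $\Omega$ and $\Xi$ are homogeneous. Use $\Phi$ to identify the two $L^1$-structures with a single structure $X$. Proposition~\ref{P.key} applies to both descriptions of $X$.

For $B\in\bbB$ we have
\[
\nu_{R,\bar a}(B)=\int_B\bigl(R^N(\Phi(\bar a)(\xi))-\inf R^N\bigr)\,d\xi.
\]
Every measure-preserving automorphism of $\bbB$ is induced by an automorphism of $X$. By \ref{Pb} for $M$, the integrand is invariant under all of them, so it is essentially constant. Since $\int_\Xi R^N(\Phi(\bar a)(\xi))\,d\xi=R^M(\bar a)$, the second assertion follows.

The splittings that preserve $Y$ form a subalgebra of $Z(X)$, which is closed by \eqref{eq.uniform} and clearly contains $\bbB$. It contains $Z_0(X)$ as well: a splitting in $Z_0(X)$ preserves $M$ by \ref{Pa}, and it acts separately on the pieces of any finite partition of $\Xi$ by Lemma~\ref{L.refine}. By \ref{Pc} for $N$, every splitting preserves $Y$. In particular the elements of $\bbA$ do. Since $M\subseteq Y$, all simple sections of $L^1(\Omega,M)$ are in $Y$, and $Y=X$.
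\end{proof}

By the claim and Lemma~\ref{L.names}, the map $a\mapsto\Phi(a)(\dot r)$ is forced to preserve all predicates, including the metric. It is forced to preserve function symbols because $\Phi$ does.

Fix $b\in N$, a nonzero $B\in\bbB$ and a rational $\varepsilon>0$. As $b\in Y$, there is $a\in M$ such that $d(\Phi(a)(\xi),b)\leq\varepsilon$ on a subset of $B$ of positive measure. This subset forces $d(\Phi(a)(\dot r),b)\leq\varepsilon$. The range of the map is therefore forced to be dense in $N^*$, and its continuous extension is an isomorphism.
\end{proof}

\begin{example}\label{Ex.limits}
Let $M=\{0,1\}$ and $N=\{0,1\}^2$, with the normalized Hamming metrics and no other structure. Then $M$ is indecomposable, and $L^1([0,1],M)\cong L^1([0,1],N)$, as one sees by cutting $[0,1]$ in half. No forcing makes $M$ and $N$ isomorphic, so Theorem~\ref{T.main} needs a hypothesis on both structures.

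Now name the four points of $N$ by constants. The result is an extremal model of its own affine theory, since the type of a tuple of constants $\bar c$ is the only type at which $\sum_i d(x_i,c_i)$ vanishes. The structure $L^1([0,1],N)$ is the product of two copies of the Lebesgue measure algebra, and it has automorphisms that act nontrivially on just one of them. They do not map the subalgebra $\bbA$ to itself. Thus outside the simplicial case an isomorphism of $L^1$-structures need not induce a map between the underlying measure algebras.
\end{example}

\section{Coding structures in hyperfinite factors}\label{S.coding}

We prove Theorem~\ref{T.coding} in two steps. We first recover $A^{(\omega_1)}$ from the factor of a wreath product built from a group $A$, and then choose $A$ so that $A^{(\omega_1)}$ determines a given structure.

\subsection{From groups to factors}
Let $\Lambda$ be the group of finitely supported permutations of $\bbN$. It is countable, locally finite and ICC. Given a nontrivial group $A$, let $Q=A^{(\omega_1)}$, and for $\gamma<\omega_1$ consider its normal subgroup $Q_\gamma=A^{(\gamma)}$. The group $Q$ acts by left translation on each $I_\gamma\coloneqq Q/Q_\gamma$. Define
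\[
I\coloneqq\bigsqcup_{\gamma<\omega_1}I_\gamma,\qquad W=W(A)\coloneqq\Lambda^{(I)}\rtimes Q.
\]
Then $|W|=\max(|A|,\aleph_1)$. If $A$ is locally finite then so is $W$, because local finiteness is preserved by extensions.

Fix nontrivial elements $a\in A$ and $t\in\Lambda$. Write $a_\xi\in Q$ and $t_i\in\Lambda^{(I)}$ for their copies at the coordinates $\xi<\omega_1$ and $i\in I$. Let $o$ be the identity element of $I_0=Q$. For $0<\delta<\omega_1$, put $I_{<\delta}=\bigsqcup_{\gamma<\delta}I_\gamma$ and
\[
\Delta_\delta\coloneqq\langle t_o,\ a_\xi:\xi<\delta\rangle,\qquad
W_\delta\coloneqq\Lambda^{(I_{<\delta})}\rtimes Q_\delta,\qquad
\Sigma_\delta\coloneqq\Lambda^{(I\setminus I_{<\delta})}.
\]
The group $\Delta_\delta$ is a countable subgroup of $W_\delta$. The group $\Sigma_\delta$ is ICC and normal in $W$. It commutes with $W_\delta$, since $Q_\delta$ acts trivially on $I_\gamma$ for $\gamma\geq\delta$.

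\begin{lemma}\label{L.commutant}
The group $W$ is ICC, and for every limit ordinal $\delta<\omega_1$ we have
\[
L(\Delta_\delta)'\cap L(W)=L(W_\delta)'\cap L(W)=L(\Sigma_\delta).
\]
\end{lemma}

\begin{proof}
We show that every $g\in W\setminus\Sigma_\delta$ has infinitely many conjugates under $\Delta_\delta$. Write $g=bq$, with $b\in\Lambda^{(I)}$ and $q\in Q$.

Suppose that $q\neq1$, so that $q$ moves every point of $I_0$. There are infinitely many $i\in I_0$ outside the support of $b$ with $t_i\in\Delta_\delta$. For each of them, the $\Lambda^{(I)}$-component of $t_igt_i^{-1}=t_ib\,t_{qi}^{-1}q$ has $i$ in its support. As supports are finite, infinitely many of these conjugates are distinct.

Suppose that $q=1$. Then the support of $b$ contains some $i\in I_\gamma$ with $\gamma<\delta$. The points $a_\xi i$, for $\gamma\leq\xi<\delta$, are distinct, and $a_\xi i$ is in the support of $a_\xi ba_\xi^{-1}$. Since $\delta$ is a limit ordinal, there are again infinitely many conjugates.

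The groups $\Sigma_\delta$ have trivial intersection, so $W$ is ICC. The Fourier coefficients of an element of $L(\Delta_\delta)'\cap L(W)$ are square-summable and invariant under conjugation by $\Delta_\delta$, so they vanish outside $\Sigma_\delta$. The inclusions $L(\Sigma_\delta)\subseteq L(W_\delta)'\subseteq L(\Delta_\delta)'$ complete the proof.
\end{proof}

For a subfactor $C$ of a von Neumann algebra $M$, let $\Out_M(C)$ be the group of automorphisms of $C$ implemented by unitaries of $M$, modulo inner automorphisms of $C$.

\begin{lemma}\label{L.Out}
For every factor $F$ and every $0<\delta<\omega_1$ we have
\[
\Out_{L(W)\vt F}(L(\Sigma_\delta)\otimes1)\cong Q/Q_\delta\cong A^{(\omega_1)}.
\]
\end{lemma}

\begin{proof}
Put $C=L(\Sigma_\delta)$, and for $g\in W$ let $\sigma_g$ be the restriction of $\Ad u_g$ to $C$. Suppose that a unitary $u\in L(W)\vt F$ implements $\alpha\in\Aut(C)$. Choose $\varphi\in F_*$ such that $v=(\id\otimes\varphi)(u)$ is nonzero. Then $vx=\alpha(x)v$ for all $x\in C$.

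Choose $g\in W$ with $\tau(vu_g^*)\neq0$, and let $w=E_C(vu_g^*)$, where $E_C$ is the trace-preserving conditional expectation. Then $w\neq0$ and $w\sigma_g(x)=\alpha(x)w$ for all $x\in C$. Hence $w^*w$ and $ww^*$ are central in the factor $C$, and $w$ is a multiple of a unitary. So $\alpha$ and $\sigma_g$ differ by an inner automorphism.

It remains to determine which $\sigma_g$ are inner. Elements of $\Lambda^{(I)}$ act by inner automorphisms, and elements of $Q_\delta$ act trivially. Let $q\in Q\setminus Q_\delta$. Then $q$ moves every point of the infinite set $I_\delta$. Choose distinct $i_n\in I_\delta$ and put $z_n=u_{t_{i_n}}$. We have $\|[z_n,x]\|_2\to0$ for every $x\in C$, whereas $\|\sigma_q(z_n)-z_n\|_2=\sqrt2$ for all $n$. Thus $\sigma_q$ is outer, and the group in question is $Q/Q_\delta$.
\end{proof}

\begin{proposition}\label{P.rigid}
Let $A$ and $\tilde A$ be nontrivial groups, and let $F$ and $\tilde F$ be factors with separable preduals. If $L(W(A))\vt F\cong L(W(\tilde A))\vt\tilde F$, then $A^{(\omega_1)}\cong\tilde A^{(\omega_1)}$.
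\end{proposition}

\begin{proof}
Let $\theta$ be an isomorphism, and mark the objects associated with $\tilde A$ by a tilde. The algebra $L(W)\vt F$ has a faithful normal state, so the strong topology on its unit ball is metrizable. By Kaplansky's density theorem, each of its elements is the strong limit of a sequence from $\bigcup_{\delta<\omega_1}L(W_\delta)\vt F$, and therefore belongs to this union. The same holds for $\tilde W$ and $\tilde F$.

The algebras $L(\Delta_\delta)\vt F$ and $L(\tilde\Delta_\delta)\vt\tilde F$ are countably generated. We can thus choose $0<\delta_0<\delta_1<\dots<\omega_1$ such that
\[
\theta(L(\Delta_{\delta_n})\vt F)\subseteq L(\tilde W_{\delta_{n+1}})\vt\tilde F,\qquad
\theta^{-1}(L(\tilde\Delta_{\delta_n})\vt\tilde F)\subseteq L(W_{\delta_{n+1}})\vt F.
\]
Let $\delta=\sup_n\delta_n$. Since $\Delta_\delta=\bigcup_n\Delta_{\delta_n}$, and similarly for $\tilde\Delta_\delta$, both inclusions hold with $\delta$ in place of $\delta_n$ and $\delta_{n+1}$. Taking relative commutants and using Lemma~\ref{L.commutant} and \ref{V1}, we get
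\[
\theta(L(\Sigma_\delta)\otimes1)\supseteq L(\tilde\Sigma_\delta)\otimes1,\qquad
\theta^{-1}(L(\tilde\Sigma_\delta)\otimes1)\supseteq L(\Sigma_\delta)\otimes1.
\]
So $\theta$ maps $L(\Sigma_\delta)\otimes1$ onto $L(\tilde\Sigma_\delta)\otimes1$, and Lemma~\ref{L.Out} applies.
\end{proof}

\subsection{From structures to groups}
A \emph{coloured graph} $\cG$ is a simple graph on a nonempty set $V$, together with a function $c\colon V\to\bbN$. Let $U=\bbF_2^{(V)}$, and for $v\in V$ define $\chi_v\colon U\to\{\pm1\}=\bbF_3^\times$ by $\chi_v(u)=(-1)^{u(v)}$. Let $P$ be the direct sum of the following one-dimensional representations of $U$ over $\bbF_3$: $c(v)+2$ copies of $\chi_v$ for each vertex $v$, and one copy of $\chi_v\chi_w$ for each edge $\{v,w\}$. The group
\[
A(\cG)\coloneqq P\rtimes U
\]
is nontrivial and locally finite, of cardinality at most $\max(|V|,\aleph_0)$.

\begin{lemma}\label{L.graphs}
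If $\cG$ and $\cH$ are connected coloured graphs and $A(\cG)^{(\omega_1)}\cong A(\cH)^{(\omega_1)}$, then $\cG\cong\cH$.
\end{lemma}

\begin{proof}
We first recover an arbitrary coloured graph $\cG$ from the group $A(\cG)$. We have $P=\{g:g^3=1\}$ and $U=A(\cG)/P$, with $U$ acting on $P$ by conjugation. The group therefore determines the dimension $m(\chi)$ of the eigenspace of each character $\chi\colon U\to\bbF_3^\times$. The vertices correspond to the characters with $m(\chi)\geq2$, and the colour of $\chi$ is $m(\chi)-2$. Two vertices $\chi$ and $\chi'$ are adjacent exactly when $m(\chi\chi')=1$.

Now $A(\cG)^{(\omega_1)}$ is the group associated with the disjoint union of $\aleph_1$ copies of $\cG$. It determines this union, and hence its connected components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.coding}]
Associate a connected coloured graph $\cG(X)$ to $X$ in the usual way. Begin with the elements of $X$ and a root adjacent to all of them. For every relation symbol $R$ and every $\bar x\in R^X$ add a vertex $(R,\bar x)$. For each position $j$ of $\bar x$ add a vertex $(R,\bar x,j)$, adjacent to $(R,\bar x)$ and to $x_j$. The colour of a vertex records which of these four kinds it is, along with $R$ and $j$ where applicable. Countably many colours suffice, and $\cG(X)\cong\cG(Y)$ if and only if $X\cong Y$.

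Let $\Gamma(X)=W(A(\cG(X)))$. This group is locally finite and ICC, and it has the required cardinality. Item~\eqref{K2} follows from Proposition~\ref{P.rigid} and Lemma~\ref{L.graphs}.

An isomorphism from $X$ to $Y$ clearly induces one from $\Gamma(X)$ to $\Gamma(Y)$. The construction uses only finite tuples, finitely supported functions and the ordinal $\omega_1$, so it gives the same group in every forcing extension that preserves $\omega_1$. Measure algebras are ccc, and \eqref{K1} follows.
\end{proof}

\section{Ozawa's question}\label{S.Ozawa}

\subsection{Probably isomorphic structures of the least cardinality}
We construct structures such that any isomorphism between them yields a real outside a prescribed family of null sets. The device of making isomorphisms correspond to solutions of linear equations over $\bbF_2$ is well known; see \cite{CFI} and \cite{HS}. Our equations describe an $\bbF_2$-valued measure on the clopen subsets of the Cantor space.

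\begin{proposition}\label{P.twins}
For every $\kappa\geq\covN$ there are $2^\kappa$ structures of cardinality $\kappa$, in a finite relational language, that are pairwise nonisomorphic and pairwise probably isomorphic.
\end{proposition}

\begin{proof}
Let $T$ be the tree of finite binary sequences, and fix null sets $N_\alpha$, for $\alpha<\kappa$, that cover $\{0,1\}^\bbN$. For each $n$, cover $N_\alpha$ by basic open sets of total measure less than $2^{-n}$. Collecting these covers gives a set $S_\alpha\subseteq T$ such that
\begin{equation}\label{eq.BC}
\sum_{s\in S_\alpha}2^{-|s|}<\infty
\end{equation}
and every point of $N_\alpha$ has infinitely many initial segments in $S_\alpha$.

Let $K=T\sqcup\kappa$. Put $U_s=\bbF_2$ for $s\in T$ and $U_\alpha=\bbF_2^{(S_\alpha)}$ for $\alpha<\kappa$. Fix a well-ordering $\leq$ of $\kappa\times K$. For $\eta\in\bbF_2^\kappa$, the structure $X_\eta$ has the domain
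\[
\{(\xi,k,u):\xi<\kappa,\ k\in K,\ u\in U_k\}
\]
and four relations, which consist respectively of
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} the pairs $((\xi,k,u),(\xi',k',u'))$ with $(\xi,k)\leq(\xi',k')$;
\item\label{R2} the triples $((\xi,s,i+j),(\xi,s0,i),(\xi,s1,j))$ with $s\in T$ and $i,j\in\bbF_2$;
\item\label{R3} the pairs $((\xi,\alpha,u),(\xi,s,u(s)))$ with $\alpha<\kappa$, $u\in U_\alpha$ and $s\in S_\alpha$;
\item\label{R4} the elements $(\xi,\langle\rangle,\eta(\xi))$, where $\langle\rangle$ is the root of $T$.
\end{enumerate}

Suppose that $f\colon X_\eta\to X_\zeta$ is an isomorphism and $\eta(\xi)\neq\zeta(\xi)$. Well-orderings are rigid, so by \ref{R1} the map $f$ changes only third coordinates. There is thus $m\colon T\to\bbF_2$ with $f(\xi,s,i)=(\xi,s,i+m(s))$. By \ref{R4} and \ref{R2},
\[
m(\langle\rangle)=1,\qquad m(s)=m(s0)+m(s1)\quad\text{for all }s\in T.
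\]
We can therefore recursively choose $x\in\{0,1\}^\bbN$ such that $m(s)=1$ for all initial segments $s$ of $x$. Fix $\alpha$ with $x\in N_\alpha$. The restriction of $m$ to $S_\alpha$ then has infinite support. But $f(\xi,\alpha,0)=(\xi,\alpha,u)$ for a finitely supported $u$, and \ref{R3} gives $u(s)=m(s)$ for all $s\in S_\alpha$. This is a contradiction, so the structures are pairwise nonisomorphic.

Now let $r\in\{0,1\}^\bbN$ be a random real, and work in the extension by $r$. By \eqref{eq.BC} and the Borel--Cantelli lemma, $r$ has only finitely many initial segments in each $S_\alpha$. Given $\eta$ and $\zeta$, let $m_\xi(s)=\eta(\xi)+\zeta(\xi)$ if $s$ is an initial segment of $r$, and $m_\xi(s)=0$ otherwise. Then $m_\xi(s)=m_\xi(s0)+m_\xi(s1)$ and $m_\xi|_{S_\alpha}\in U_\alpha$. Hence
\[
(\xi,s,i)\mapsto(\xi,s,i+m_\xi(s)),\qquad
(\xi,\alpha,u)\mapsto(\xi,\alpha,u+m_\xi|_{S_\alpha})
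\]
defines an isomorphism from $X_\eta$ onto $X_\zeta$.
\end{proof}

The next lemma can be deduced from Theorem~\ref{T.easy}. We give the isomorphism explicitly.

\begin{lemma}\label{L.tensor}
If $\Gamma$ and $\tilde\Gamma$ are probably isomorphic groups, then $L^\infty[0,1]\vt L(\Gamma)\cong L^\infty[0,1]\vt L(\tilde\Gamma)$.
\end{lemma}

\begin{proof}
Let $\dot f$ be a name for an isomorphism, and let $p_{g,h}\in L^\infty[0,1]$ be the projection given by the Boolean value of $\dot f(g)=h$. Every row and every column of $(p_{g,h})$ is a partition of unity. Also $p_{g,h}p_{g',h'}\leq p_{gg',hh'}$, and $p_{g,1}=0$ for $g\neq1$. Therefore $v_g=\sum_hp_{g,h}\otimes u_h$ defines a unitary representation of $\Gamma$, and
\[
b\otimes u_g\mapsto(b\otimes1)v_g,\qquad b\in L^\infty[0,1],\ g\in\Gamma,
\]
defines a trace-preserving $*$-homomorphism on the span of these elements. It extends to a normal embedding, which is onto because $1\otimes u_h=\sum_g(p_{g,h}\otimes1)v_g$.
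\end{proof}

\subsection{Cancellation below the threshold}
For II$_1$ factors and Lebesgue measure, the following is \cite[Corollary~4.5(2)]{FV}. As in that proof, we evaluate an isomorphism at a point outside $\kappa$ null sets. Working with preduals removes the need for a trace.

\begin{proposition}\label{P.cancel}
Let $\kappa$ be infinite and let $\Omega$ be a probability space that is not covered by $\kappa$ null sets. If $M$ and $N$ are factors of density character at most $\kappa$ and $L^\infty(\Omega)\vt M\cong L^\infty(\Omega)\vt N$, then $M\cong N$.
\end{proposition}

\begin{proof}
An isomorphism $\theta$ restricts to an automorphism $\alpha$ of the centre $L^\infty(\Omega)$. After composing with $\alpha^{-1}\otimes\id$, we may assume that $\theta$ is $L^\infty(\Omega)$-linear. By \ref{V2}, its preadjoint is a surjective $L^\infty(\Omega)$-linear isometry $\Psi\colon L^1(\Omega,N_*)\to L^1(\Omega,M_*)$. Comparing integrals over arbitrary measurable sets shows that, for each $f$,
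\[
\|(\Psi f)(\omega)\|=\|f(\omega)\|\quad\text{and}\quad(\Psi f)(\omega)(1)=f(\omega)(1)
\]
for almost every $\omega$. The same argument for $\theta\otimes\id_{M_2}$ gives the first equality for $2\times2$ matrices, normed as elements of $M_2(N)_*$ and $M_2(M)_*$.

Fix a dense $\bbQ[i]$-subspace $E\subseteq N_*$ and a dense set $D\subseteq M_*$, both of cardinality at most $\kappa$. For $\varphi\in E$, fix a representative $\omega\mapsto\Psi_\omega\varphi$ of $\Psi(1\otimes\varphi)$. Consider the following conditions on $\omega$.
\begin{enumerate}[label=(\roman*)]
\item $\Psi_\omega$ is $\bbQ[i]$-linear on $E$.
\item $\|[\Psi_\omega\varphi_{jk}]\|=\|[\varphi_{jk}]\|$ for every $2\times2$ matrix $[\varphi_{jk}]$ over $E$.
\item $(\Psi_\omega\varphi)(1)=\varphi(1)$ for every $\varphi\in E$.
\item\label{dense} Every $\psi\in D$ is in the closure of $\Psi_\omega(E)$.
\end{enumerate}
They amount to at most $\kappa$ requirements, each of which holds almost everywhere. To see this for \ref{dense}, approximate $\Psi^{-1}(1\otimes\psi)$ in $L^1$ by $E$-valued simple functions $f_n$. Along a subsequence, $\Psi_\omega(f_n(\omega))\to\psi$ for almost every $\omega$.

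By assumption, some $\omega$ meets all the requirements. Then $\Psi_\omega$ extends to a surjective linear isometry $N_*\to M_*$. Its adjoint $\pi\colon M\to N$ is unital, and $\pi\otimes\id_{M_2}$ is a surjective isometry. By \ref{V3}, $\pi\otimes\id_{M_2}$ preserves adjoints and squares. Applying it to the square of $\left(\begin{smallmatrix}0&x\\y&0\end{smallmatrix}\right)$ gives $\pi(xy)=\pi(x)\pi(y)$, so $\pi$ is a $*$-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Ozawa}]
Clearly \eqref{O3} implies \eqref{O2}, and \eqref{O2} implies \eqref{O1} by Proposition~\ref{P.cancel}. Assume \eqref{O1}, so that $\kappa\geq\aleph_1$. Take the structures $X_\eta$ from Proposition~\ref{P.twins} and let $M_\eta=L(\Gamma(X_\eta))$. By Theorem~\ref{T.coding}, the groups $\Gamma(X_\eta)$ are locally finite, ICC, of cardinality $\kappa$, and pairwise probably isomorphic. The same theorem with $F=\tilde F=\mathbb C$ shows that the $M_\eta$ are pairwise nonisomorphic. Lemma~\ref{L.tensor} completes the proof.
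\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.types}]
Let $M_\eta$ be as above, and let $F$ be a factor of type I$_\infty$ or III$_\lambda$ with separable predual. The factors $M_\eta\vt F$ are of type II$_\infty$ or III$_\lambda$, respectively. They are pairwise nonisomorphic by Theorem~\ref{T.coding}, and they become isomorphic after tensoring with $L^\infty[0,1]$.

By Theorem~\ref{T.Ozawa}, there is a counterexample of density character $\aleph_1$ if and only if $\covN=\aleph_1$. This holds under the Continuum Hypothesis and fails under Martin's Axiom with $2^{\aleph_0}>\aleph_1$.
\end{proof}

\section{Concluding remarks}\label{S.final}

\subsection*{Other probability spaces}
For a probability space $\Omega$, the implication $L^\infty(\Omega)\vt M\cong L^\infty(\Omega)\vt N\Rightarrow M\cong N$ holds for all factors if and only if $\Omega$ has an atom. If there is an atom, cut by a minimal central projection. If there is none, then $L^\infty(\Omega)\cong L^\infty(\Omega)\vt L^\infty[0,1]$ by Maharam's theorem, and Theorem~\ref{T.Ozawa} applies.

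We have determined the least density character of a counterexample only for Lebesgue measure. For $\Omega=\{0,1\}^\lambda$ with $\lambda$ uncountable, it is at most $\covN$, and Proposition~\ref{P.cancel} bounds it from below. The choice of a branch in Proposition~\ref{P.twins} uses that there are only countably many coordinates.

\begin{question}
For uncountable $\lambda$, is the least density character at which cancellation of $L^\infty(\{0,1\}^\lambda)$ fails for factors equal to the least number of null sets that cover $\{0,1\}^\lambda$?
\end{question}

\subsection*{Other theories}
Theorem~\ref{T.Ozawa} places the theory of II$_1$ factors among those with nonisomorphic, probably isomorphic models. It does not characterize such theories, as \cite[Question~6.2]{FV} asks. Nor do our arguments settle Farah's conjecture, recorded in \cite{Sh}, that every countable unstable first-order theory has such models.

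\end{document}
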